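\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand{\car}{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\cE{\mathcal E}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\cN{\mathcal N}

\begin{document}

\title[Fluctuations of the level spacings]{Fluctuations of the level spacings of the Anderson model in the localized regime}
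\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germinet and Klopp approximated the localized eigenvalues of a random Schr\"odinger operator in a small energy window by independent random variables, and deduced a law of large numbers for the level spacings. We determine the next order for the discrete Anderson model in any dimension. On windows up to macroscopic size, we show that a local statistic of the eigenvalues fluctuates like the same statistic of a Poisson process, up to one explicit linear correction. From this, we obtain
\begin{itemize}
\item a functional central limit theorem for the empirical distribution of the level spacings,
\item its exact almost sure rate of convergence, in the form of a law of the iterated logarithm,
\item a rate that is optimal up to a logarithmic factor and holds in all windows at once, with no assumption on the density of states.
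\end{itemize}
On a macroscopic interval, the limiting covariance need not be that of an independent sample.
\vskip.4cm\noindent\textsc{R\'esum\'e.} Pour le mod\`ele d'Anderson discret dans le r\'egime localis\'e, en toute dimension, nous \'etablissons un th\'eor\`eme central limite fonctionnel et une loi du logarithme it\'er\'e pour la distribution empirique des espacements de niveaux.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
Let $H_\omega$ be the Anderson Hamiltonian on $\ell^2(\Z^d)$, $d\ge1$,
\[
(H_\omega u)_x=\sum_{y\sim x}u_y+\omega_xu_x ,
\]
where the sum runs over the nearest neighbors of $x$. The $(\omega_x)_{x\in\Z^d}$ are independent, with a common bounded and compactly supported density $g$. We write $\Sigma$ for the almost sure spectrum, $N$ for the integrated density of states and $\nu=N'$.

Let $E_1\le\dots\le E_{|\Lambda|}$ be the eigenvalues of $H_\omega(\Lambda)$, the restriction of $H_\omega$ to $\Lambda=\Lambda_L=[-L,L]^d\cap\Z^d$ with periodic boundary conditions. For $s\ge0$, set
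\[
DLS(s;\omega,\Lambda)=\frac{\#\{j;\ |\Lambda|(E_{j+1}-E_j)\ge s\}}{|\Lambda|},\qquad
G(s)=\int e^{-s\nu(E)}\nu(E)\,dE .
\]
For smooth $g$ and large disorder, Germinet and Klopp \cite[Theorem 0.1]{GK1} proved that $DLS$ converges uniformly to $G$, almost surely. The following special case of our results gives the size and the law of the error.

\begin{Th}\label{th:intro}
Assume that $g$ has bounded variation and that the whole spectrum is localized, as it is at large disorder. Then, as $L\to+\infty$,
\begin{enumerate}
\item $\sqrt{|\Lambda|}\,(DLS(\cdot\,;\omega,\Lambda)-G)$ converges in law, for the uniform norm on $[0,+\infty)$, to a continuous centered Gaussian process $W$;
\item almost surely,
\[
\limsup_{L\to+\infty}\sqrt{\frac{|\Lambda|}{2\log\log|\Lambda|}}\ \sup_{s\ge0}|DLS(s;\omega,\Lambda)-G(s)|
=\sup_{s\ge0}\sqrt{\Var W(s)}\in(0,+\infty).
\]
\end{enumerate}
\end{Th}

\noindent The covariance of $W$ is given in \eqref{eq:cov}. The uniform distribution is an admissible $g$. For the unfolded spacings, any bounded density is admissible and the limit over the whole spectrum is universal.

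Poisson statistics at the scale of the mean spacing go back to Molchanov \cite{Mo} and Minami \cite{Mi}. Larger windows were reached in \cite{GK1} by replacing the eigenvalues with those of independent small cubes. That approximation describes all the eigenvalues in a window of mass $|\Lambda|^{-\alpha}$ when $\alpha>(d+1)/(d+2)$, and most of them in windows of inverse polylogarithmic size. Klopp \cite{Kl2} removed the continuity assumption on $\nu$ from the law of large numbers for the spacings. In \cite{GK2}, that law was extended to windows containing $|\Lambda|^\eps$ eigenvalues, however flat $N$ may be. These theorems give no rate. Central limit theorems are known for linear statistics, such as the number of eigenvalues in a shrinking window \cite{GK2,Gr} or traces of polynomials \cite{GW}. We are not aware of one for the spacings of a random Schr\"odinger operator. For spacings of independent uniform variables, such results are classical \cite{Py,Sho,EZ}.

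Two obstacles appear at the scale $\sqrt{|\Lambda|}$. First, the approximation of \cite{GK1} discards far more than $\sqrt{|\Lambda|}$ eigenvalues. We therefore describe all the eigenvalues by a field with a finite range of dependence, and pass to independent cubes only after centering. Second, the spacings near two distant energies are weakly correlated, and these correlations add up to a term of the same order as the variance. We show that this term is the variance correction of a single linear statistic (Theorem~\ref{th:main}).

\section{The main results}
\subsection{The localized regime}
We regard $\Lambda=\Lambda_L$ as a torus, equipped with the sup distance $|x-y|$, and set $n=|\Lambda|$. For an interval $J$, we write $N(J)=\int_J\nu$. Let $\varphi_j$ be a normalized eigenvector associated to $E_j$. Throughout, $I$ is a compact interval on which we assume
\begin{description}
\item[(Loc)] for some $\zeta\in(0,1)$,
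\[
\sup_L\ \E\Big(\sum_{x\in\Lambda_L}e^{|x|^\zeta}\max_{j;\,E_j\in I}|\varphi_j(0)\varphi_j(x)|\Big)<+\infty .
\]
\end{description}
This is one of the equivalent descriptions of the region of complete localization given in the appendix of \cite{GK1}. It holds near the spectral edges, and with $I\supset\Sigma$ if the disorder is large or $d=1$ (see \cite{AM,GK1,Kl1}).

\subsection{The description of the eigenvalues to second order}
Let $J=[a,a']\subset I$ and $m=nN(J)$. The unfolded eigenvalues in $J$ form the point process
\[
\Xi=\sum_{E_j\in J}\delta_{nN([a,E_j])}
\]
on $[0,m]$. Let $\Pi_\rho$ be the Poisson process of intensity $\rho$ on $[0,m]$, and $\Pi=\Pi_1$. For a point configuration $\mu$, we write $\mu(h)=\sum_{u\in\mu}h(u)$.

\begin{Def}
Let $T=\log^2n$. A \emph{local statistic} is a function $F(\mu)=\sum_{u\in\mu}f(u,\mu)$ of finite configurations in $\R$, where $f$ is measurable, $|f|\le1$, and $f(u,\mu)$ depends only on $u$ and the restriction of $\mu$ to $[u-T,u+T]$. It has \emph{resolution} $\eps$ if $F(\mu)$ depends only on the numbers $\mu([k\eps,(k+1)\eps))$, $k\in\Z$. Its \emph{linear part} is
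\[
h_{F,\rho}(u)=\E\,[F(\Pi_\rho+\delta_u)-F(\Pi_\rho)],\qquad h_F=h_{F,1}.
\]
\end{Def}

\noindent The function $f$ may depend on $\Lambda$, and no continuity is required. Set $\kappa=1/(32d)$ and
\begin{equation}\label{eq:delta}
\delta=\frac1m+\min\Big(|J|,\ \frac{n^{-\kappa/4}}{N(J)}\Big).
\end{equation}

\begin{Th}\label{th:main}
Assume (Loc). There exist $A,c>0$ such that the following holds for any $p>0$, for $L$ large enough, for any interval $J\subset I$ with $m\ge1$, and for any local statistic $F$ of resolution $n^{-p}$.
\begin{enumerate}
\item One has $|\E F(\Xi)-\E F(\Pi)|\le\log^An$. With probability at least $1-n^{-p}$, one has $|F(\Xi)-\E F(\Pi)|\le\sqrt m\,\log^An$.
\item One has
\[
\Big|\big(\Var F(\Xi)-\Var F(\Pi)\big)-\big(\Var\Xi(h_F)-\Var\Pi(h_F)\big)\Big|\le m\,\delta^c\log^An .
\]
\item The L\'evy distance between the law of $m^{-1/2}(F(\Xi)-\E F(\Xi))$ and the centered Gaussian law of the same variance is at most $\delta^c\log^An$.
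\end{enumerate}
\end{Th}

\noindent As in \cite[Theorems 1.1 and 1.2]{GK1}, the eigenvalues are observed up to an arbitrary power of the volume. Here, no eigenvalue is left out and $J$ may be all of $I$. For a fixed interval, $\delta=O(n^{-\kappa/4})$.

\subsection{The level spacings on macroscopic intervals}
We treat two kinds of spacings together, each with a weight $w$ on $J$.
\begin{description}
\item[(U)] Unfolded spacings: $D_j=n(N(E_{j+1})-N(E_j))$ and $w=1$.
\item[(R)] Raw spacings: $D_j=n(E_{j+1}-E_j)$ and $w=\nu$. In this case only, we assume that $g$ has bounded variation.
\end{description}
With the convention $D_n=+\infty$, define for $s\ge0$
\begin{gather*}
S_L(s)=\#\{j;\ E_j\in J,\ D_j\ge s\},\qquad DLS(s;J,\omega,\Lambda)=\frac{S_L(s)}{S_L(0)},\\
G(s)=\frac1{N(J)}\int_Je^{-sw}\,\nu\,dE,\qquad h_s=(1-sw)e^{-sw}\,\car_J .
\end{gather*}
The limiting covariance has two ingredients. The first is the covariance of the empirical process of uniform spacings \cite{Py},
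\[
\Gamma(s,s')=e^{-\max(s,s')}-(1+ss')e^{-s-s'} .
\]
The second is the covariance per unit volume of linear statistics,
\begin{equation}\label{eq:sigma}
\sigma(h,h')=\lim_{L\to+\infty}\frac1n\Cov\big(\tr h(H_\omega(\Lambda)),\tr h'(H_\omega(\Lambda))\big).
\end{equation}
This limit exists for the functions we use (Lemmas~\ref{le:reg} and~\ref{le:lin}). Set
\begin{equation}\label{eq:cov}
\cC(s,s')=\frac1{N(J)}\Big[\int_J\Gamma(sw,s'w)\,\nu\,dE+\sigma\big(h_s-G(s)\car_J,\ h_{s'}-G(s')\car_J\big)\Big].
\end{equation}

\begin{Th}\label{th:macro}
Assume (Loc) and fix an interval $J\subset I$ with $N(J)>0$. In both cases (U) and (R), as $L\to+\infty$,
\begin{enumerate}
\item $\sqrt{nN(J)}\,(DLS(\cdot\,;J,\omega,\Lambda)-G)$ converges in law, for the uniform norm on $[0,+\infty)$, to the continuous centered Gaussian process with covariance $\cC$;
\item almost surely,
\[
\limsup_{L\to+\infty}\sqrt{\frac{nN(J)}{2\log\log n}}\ \sup_{s\ge0}|DLS(s;J,\omega,\Lambda)-G(s)|=\sup_{s\ge0}\sqrt{\cC(s,s)}\in(0,+\infty).
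\]
\end{enumerate}
\end{Th}

\noindent Theorem~\ref{th:intro} is case (R) with $J\supset\Sigma$. In case (U), the model enters only through the level compressibility $\chi_J=\sigma(\car_J,\car_J)/N(J)$:
\begin{equation}\label{eq:covU}
\cC(s,s')=e^{-\max(s,s')}-e^{-s-s'}-(1-\chi_J)\,ss'e^{-s-s'}.
\end{equation}
If $J\supset\Sigma$, then $\chi_J=0$ and $\cC=\Gamma$. The constant in (2) is then $0.386\ldots$, for every $d$ and $g$.

For $n$ independent variables of law $\nu$, the compressibility would be $1-N(J)$. So the next statement shows that the independent picture fails at the level of fluctuations.

\begin{Pro}\label{pro:notiid}
Assume (Loc) with $I\supset\Sigma$. There is an interval $J$ with $N(J)>0$ and $\chi_J\ne1-N(J)$.
\end{Pro}

\subsection{The level spacings on small intervals}
\begin{Th}\label{th:small}
Assume (Loc) and consider case (U). There exist $A,\gamma>0$ with the following properties.
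\begin{enumerate}
\item For any $p>0$ and $L$ large enough, with probability at least $1-n^{-p}$, every interval $J\subset I$ with $nN(J)\ge\log^An$ satisfies
\[
\sup_{s\ge0}|DLS(s;J,\omega,\Lambda)-e^{-s}|\le\Big(\frac{\log^An}{nN(J)}\Big)^{1/2}.
\]
\item Let $J=J_L\subset I$ satisfy $|J|\to0$, $nN(J)\to+\infty$ and $N(J)\ge e^{-|J|^{-\gamma}}$. Then the process $\sqrt{nN(J)}\,(DLS(s;J,\omega,\Lambda)-e^{-s})$ converges in law, for the uniform norm, to $B(e^{-s})$, where $B$ is the Brownian bridge.
\end{enumerate}
\end{Th}

\noindent By (1), the almost sure convergence proved in \cite{GK1,GK2} for regular sequences of windows with $n^\eps$ eigenvalues holds uniformly over all windows with polylogarithmically many. By (2), the rate in (1) is sharp up to the logarithm.

\begin{Rem}
Unlike \cite{GK1}, we treat only the lattice model, since section~\ref{sec:pairs} uses its rank one structure. Also, the lower bound on $N(J)$ in (2) excludes windows that shrink to a Lifshitz edge. There we obtain the rate (1), but we do not identify the limit law.
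\end{Rem}

\subsection{Outline of the article}
Section~\ref{sec:local} contains the spectral estimates and the proof of Proposition~\ref{pro:notiid}. Theorem~\ref{th:main} is proved in section~\ref{sec:main}, and Theorems~\ref{th:macro} and~\ref{th:small} in section~\ref{sec:spacings}. The appendix deals with the regularity of $\nu$. The constants $C,c>0$ may change from line to line.

\section{The local estimates}\label{sec:local}
\subsection{Pairs of eigenvalues}\label{sec:pairs}
Let $X_B=\tr\car_B(H_\omega(\Lambda_L))$. The expected number of ordered pairs of distinct eigenvalues in $B\times B'$ is $M_L(B,B')=\E(X_BX_{B'}-X_{B\cap B'})$. For intervals $B\subset B'$, the Wegner and Minami estimates read
\begin{equation}\label{eq:WM}
\E X_B\le C|B|n,\qquad M_L(B,B')\le C|B|n\ \E X_{B'} .
\end{equation}
This form of the second bound comes from \cite{CGK,GK2}. To get it, write $X_B=\sum_x\langle\delta_x,\car_B(H_\omega(\Lambda))\delta_x\rangle$. In the $x$-th term, bound $X_{B'}-1$ by the value of $X_{B'}$ after $\omega_x$ has been resampled, and average over $\omega_x$. In particular, the spectrum of $H_\omega(\Lambda)$ is almost surely simple.

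We also need a decorrelation estimate for two arbitrary intervals. Such estimates were introduced by Klopp \cite{Kl1}, who proved nearly optimal ones for $d=1$ and for distant energies; see also \cite{Sh,HK,Kr}. Any gain over the Wegner estimate suffices here, provided it is uniform in the energies.

\begin{Le}\label{le:dec}
For $L\ge2$ and intervals $B,B'$ of length at most $\eps$, one has $M_L(B,B')\le Cn^C\eps^{1+\kappa}$.
\end{Le}

\begin{proof}
Let $\alpha=2n\eps$. We may assume that $\alpha<1$ and that there are $E\in B$ and $E'\in B'$ in a fixed bounded set. If $|E-E'|\le\alpha^{1/4}$, apply \eqref{eq:WM} to $B$ and the convex hull of $B\cup B'$. So assume $|E-E'|>\alpha^{1/4}$.

Let $z=E+i\eps$, $z'=E'+i\eps$ and $G_x(z)=\langle\delta_x,(H_\omega(\Lambda)-z)^{-1}\delta_x\rangle$. If $X_B\ge1$, then $\sum_x\operatorname{Im}G_x(z)\ge1/(2\eps)$, and similarly for $B'$. Hence it suffices to show, for fixed sites $x,y$, that
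\begin{equation}\label{eq:two}
\P\big(|G_x(z)|\ge\alpha^{-1},\ |G_y(z')|\ge\alpha^{-1}\big)\le Cn\,\alpha^{1+\kappa}.
\end{equation}
Let $V$ be the set of the $2d$ neighbors of $x$, and let $H^x$ be $H_\omega(\Lambda)$ with the site $x$ deleted. By Schur's formula,
\begin{equation}\label{eq:schur}
G_x(z)^{-1}=\omega_x-z-\psi(z),\qquad\psi(z)=\langle\car_V,(H^x-z)^{-1}\car_V\rangle .
\end{equation}
So the first condition in \eqref{eq:two} has probability at most $C\alpha$, given all the variables but $\omega_x$. It remains to enclose the event in \eqref{eq:two} in events that do not depend on $\omega_x$ and have probability at most $Cn\alpha^\kappa$.

We use Schur's formula in one more way. The block of the resolvent of $H_\omega(\Lambda)$, or of $H^x$, on a set $Y$ of sites is $(\diag(\omega_v)_{v\in Y}-A(z))^{-1}$, where $A(z)$ does not depend on $(\omega_v)_{v\in Y}$. The Wegner estimate for the operator with $Y$ deleted gives $\P(\|A(z)\|>\lambda)\le Cn/\lambda$ for $\lambda\ge1$. The same holds at $z'$.

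\emph{First case: $|G_x(z')|<\alpha^{-1/2}$.} Then $y\ne x$. Take $Y=\{x,y\}$ and $A=A(z')$. Cramer's rule gives
\[
|\omega_y-A_{yy}|=\frac{|G_x(z')|}{|G_y(z')|}\,|\omega_x-A_{xx}|\le C\alpha^{1/2}(1+\|A\|).
\]
The inequality between the two ends does not involve $\omega_x$. Taking $\lambda=\alpha^{-1/4}$, we see that it has probability at most $Cn\alpha^{1/4}$.

\emph{Second case: $|G_x(z')|\ge\alpha^{-1/2}$.} Subtracting \eqref{eq:schur} at $z$ and $z'$, we get
\begin{equation}\label{eq:small}
|E-E'+\psi(z)-\psi(z')|\le2\alpha^{1/2},
\end{equation}
which does not involve $\omega_x$. Take $Y=V$ for the operator $H^x$, and let $Q(z)=\det(\diag(\omega_v)_{v\in V}-A(z))$. By Cramer's rule, $Q(z)\psi(z)$ is affine in each $\omega_v$, $v\in V$, and has total degree less than $2d$. Hence
\[
P=\frac{Q(z)Q(z')}{E-E'}\big(E-E'+\psi(z)-\psi(z')\big)
\]
is a polynomial of degree $2$ in each $\omega_v$, in which $\prod_{v\in V}\omega_v^2$ has coefficient $1$.

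Such a polynomial in $k$ variables satisfies $\P(|P|<t^{2k})\le Ckt$ for $t>0$. Indeed, it factors as $P_1(\omega_v-r_1)(\omega_v-r_2)$, where $P_1$ is of the same kind in the other $k-1$ variables and $r_1,r_2$ do not depend on $\omega_v$. The bound follows by induction.

If $\|A(z)\|$ and $\|A(z')\|$ are at most $\lambda=\alpha^{-\kappa}$, then \eqref{eq:small} implies $|P|\le C\lambda^{4d}\alpha^{1/4}=C\alpha^{4d\kappa}$. So \eqref{eq:small} has probability at most $Cn\alpha^\kappa$.
\end{proof}

\subsection{Attaching the eigenvalues to sites}
Let $(\theta_x)_{x\in\Z^d}$ be independent, uniform on $[1,2]$, and independent of $\omega$. The \emph{center} of an eigenvalue with eigenvector $\varphi$ is the site that maximizes $\theta_x|\varphi(x)|$. The weights $\theta_x$ make the center stable under small perturbations of $\varphi$.

For $\ell<L$ and $x\in\Lambda_L$, take the cube $x+\Lambda_\ell$ in the torus $\Lambda_L$ and give it its own periodic boundary conditions. Let $\cE_x^\ell$ be the set of the eigenvalues of $H_\omega(x+\Lambda_\ell)$ with center $x$. It depends only on the variables $v_y=(\omega_y,\theta_y)$ with $|y-x|\le\ell$. By translation invariance,
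\[
\E\,\#(\cE^\ell_x\cap B)=N_\ell(B):=|\Lambda_\ell|^{-1}\,\E\tr\car_B(H_\omega(\Lambda_\ell)).
\]
The measure $N_\ell$ has a density $\nu_\ell\le C$. We write $\tau_\ell$ for any quantity of the form $Ce^{-c\ell^\zeta}$. The next lemma refines the cut-off argument of \cite[Lemma 3.1]{GK1}.

\begin{Le}\label{le:match}
Let $\ell<L$ with $\log n\le\ell^{\zeta/2}$, and let $B\subset I$ be an interval. Outside an event of probability $\tau_\ell$, the sets $\cE^\ell_x\cap B$ are disjoint, and there is an increasing bijection from the eigenvalues of $H_\omega(\Lambda_L)$ in $B$ onto their union. It moves each eigenvalue by at most $\tau_\ell$, and sends those with center $x$ to $\cE^\ell_x$.
\end{Le}

\begin{proof}
We may take $\ell$ large. Let $\eps=e^{-\ell^\zeta/2}$. Outside an event of probability $Cn^C\eps^{1/4}$, the following holds for every $x$ and for both operators $H_\omega(\Lambda_L)$ and $H_\omega(x+\Lambda_\ell)$.
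\begin{itemize}
\item[(a)] Eigenvectors with energy in $I$ satisfy $|\varphi(x)\varphi(y)|\le\eps$ when $|y-x|\ge\ell$.
\item[(b)] The eigenvalues are at distance at least $\eps^{1/4}$ from each other and from $\partial B$.
\item[(c)] For each eigenvector, the largest value of $\theta_y|\varphi(y)|$ exceeds the others by at least $\eps^{1/4}$.
\end{itemize}
Here (a) follows from (Loc) and (b) from \eqref{eq:WM}. For (c), note that $|\varphi|\ge1/(2\sqrt n)$ at the center, and integrate over the corresponding $\theta_y$.

Let $\varphi$ be an eigenvector of one of the two operators, with energy $E\in B$ and center $x$. By (a), its restriction to $\{|y-x|<\ell\}$ is within $2n\eps$ of $\varphi$. Both operators act in the same way on this restriction. So the other operator has an eigenvalue within $Cn\eps$ of $E$. By (b), this eigenvalue lies in $B$ and has an eigenvector within $Cn\eps^{3/4}$ of $\varphi$. By (c), its center is $x$. By (b) again, the two maps so defined are inverse to each other, and the order of the eigenvalues of $H_\omega(\Lambda_L)$ is strictly preserved.
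\end{proof}

Let $B,B'\subset I$ be intervals. Taking $L=\ell+1$ and summing over the scales gives
\begin{equation}\label{eq:Nl}
|N_\ell(B)-N(B)|\le\tau_\ell .
\end{equation}
We regard points attached to different sites as distinct. If $|x-y|\le2\ell$, both small cubes lie in $x+\Lambda_{3\ell}$. Applying the lemma in that cube to $B$, $B'$ and $B\cap B'$ gives
\begin{equation}\label{eq:pairs}
\E\,\#\{\text{pairs of distinct points in }(\cE^\ell_x\cap B)\times(\cE^\ell_y\cap B')\}\le M_{3\ell}(B,B')+\tau_\ell .
\end{equation}

\subsection{The linear statistics}
We denote the total variation of a function by $\TV$. The following lemma, needed only in case (R), is proved in the appendix.

\begin{Le}\label{le:reg}
If $g$ has bounded variation, then $\nu_\ell$ is Lipschitz, with $\|\nu_\ell'\|_\infty\le\TV(\nu'_\ell)\le C\ell^{2d}$. Moreover, $\sup_I|\nu_\ell-\nu|\le\tau_\ell$, and $\nu$ is $\frac12$-H\"older on $I$.
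\end{Le}

Consider functions $h$ that are $\frac12$-H\"older on an interval contained in $I$ and vanish outside it. Let $\|h\|$ be the H\"older norm on that interval, including the supremum. Put $X_x(h)=\sum_{E\in\cE^\ell_x}h(E)$ and $\sigma_\ell(h,h')=\sum_{|x|\le2\ell}\Cov(X_0(h),X_x(h'))$.

\begin{Le}\label{le:lin}
The limit \eqref{eq:sigma} exists, uniformly for $\|h\|,\|h'\|\le1$. For all $\ell\ge2$,
\begin{gather*}
|\sigma(h,h')-\sigma_\ell(h,h')|\le\tau_\ell\|h\|\|h'\|,\qquad\sigma_\ell(h,h)\le C\ell^{2d}\int h^2\nu_\ell,\\
|\sigma(\car_J,\car_J)-N(J)|\le C\ell^{3d}|J|N(J)+\tau_\ell .
\end{gather*}
\end{Le}

\begin{proof}
Let $L\ge3\ell$ and $\log n\le\ell^{\zeta/2}$. By Lemma~\ref{le:match}, $\tr h(H_\omega(\Lambda))$ is within $\tau_\ell\|h\|$ of $\sum_xX_x(h)$ in $L^2$. So the quotient in \eqref{eq:sigma} is within $\tau_\ell\|h\|\|h'\|$ of $\sigma_\ell(h,h')$. Using the same $L$ for $\ell$ and $\ell+1$, we get the convergence and the first bound. The second follows from $X_0(h)^2\le|\Lambda_\ell|X_0(h^2)$. For the third, the diagonal terms of $\sigma_\ell(\car_J,\car_J)$ give $N_\ell(J)$, and the others are bounded by \eqref{eq:pairs}, \eqref{eq:WM} and \eqref{eq:Nl}.
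\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:notiid}]
Suppose not. Then $\sigma(\car_J,\car_J)=N(J)(1-N(J))$ for all intervals $J\subset I$; when $N(J)=0$, this follows from Lemma~\ref{le:lin}. By polarization, $\sigma$ agrees with the covariance under $\nu(E)dE$ on the functions $\car_{I\cap[E,+\infty)}$. Integrate over $E\in I$ in both arguments. We find that $n^{-1}\Var\tr H_\omega(\Lambda)$ tends to the variance of the law $\nu(E)dE$. But the former equals $\Var\omega_0$, and the latter equals $\Var\omega_0+2d$.
\end{proof}

\section{The proof of Theorem~\ref{th:main}}\label{sec:main}
We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le Y\log^Cn$ for large $n$. A quantity is \emph{negligible} if it is $O(n^{-p})$ for every $p$. An event has \emph{overwhelming probability} if its complement has negligible probability. A bar denotes centering: $\overline X=X-\E X$. All bounds in this section are uniform in $J$ and $F$.

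\subsection{A field with finite range}
Fix $\ell=\lceil(\log n)^{2/\zeta}\rceil$, so that $\tau_\ell$ is negligible. For $E\in J$, let $U(E)=nN_\ell([a,E])$, and let $\xi_x$ be the image of $\cE_x^\ell\cap J$ under $U$. By \eqref{eq:Nl}, $U(a')-m$ is negligible, and from now on we write $m$ for $U(a')$. Then $\xi_x$ has $O_\prec(1)$ points, and its intensity on $[0,m]$ is exactly $1/n$.

The law of the iterated logarithm will require comparing several volumes. So we keep $\ell$, $T$ and $U$ as they are, and consider the field on any torus $\Lambda'=\Lambda_{L'}$ with $\rho:=|\Lambda'|/n\in[\frac13,1]$. For $\Lambda''\subset\Lambda'$, set $\xi_{\Lambda''}=\sum_{x\in\Lambda''}\xi_x$, and let $\xi=\xi_{\Lambda'}$. As the range of dependence is $2\ell$,
\begin{equation}\label{eq:linvar}
\Var\xi_{\Lambda''}(h)\prec\frac{|\Lambda''|}n\int_0^mh^2 .
\end{equation}

Cut $[0,m]$ into the cells $C_i=[iT,(i+1)T)\cap[0,m]$. Let $C_i^+$ and $\hat C_i$ be the unions of the $C_k$ with $|k-i|\le1$ and $|k-i|\le3$ respectively. Define
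\[
q_{ij}=\frac1n+n\max_{x,y}\E\,\#\{\text{pairs of distinct points in }(\xi_x\cap\hat C_i)\times(\xi_y\cap\hat C_j)\}.
\]

\begin{Le}\label{le:q}
One has $\sum_iq_{ii}\prec1$, $\ \sum_{i,j}q_{ij}\prec m|J|$ and $\sum_{i,j}q_{ij}^2\prec m\delta$.
\end{Le}

\begin{proof}
The intervals $B_i=U^{-1}(\hat C_i)$ cover each point of $J$ at most $7$ times, and $N_{3\ell}(B_i)\prec1/n$. By \eqref{eq:pairs} and independence at distance greater than $2\ell$,
\[
q_{ij}\prec nM_{3\ell}(B_i,B_j)+1/n .
\]
By \eqref{eq:WM}, $q_{ii}\prec|B_i|+1/n$ and $\sum_{i,j}q_{ij}\prec nM_{3\ell}(J,J)+m^2/n\prec m|J|$. This proves the first two claims.

Since $H_\omega(\Lambda_{3\ell})$ has $O_\prec(1)$ eigenvalues, we also have $\sum_jq_{ij}\prec1$ for each $i$. In particular $\sum q_{ij}^2\prec m|J|$. Now let $\eps=n^{-1+\kappa/4}$. At most $C/\eps$ of the $B_i$ are longer than $\eps$, and the pairs involving one of them contribute $O_\prec(1/\eps)$ to $\sum q_{ij}^2$. For the other pairs, Lemma~\ref{le:dec} gives $q_{ij}\prec n\eps^{1+\kappa}+1/n\prec n^{-\kappa/2}$. Hence $\sum q_{ij}^2\prec n^{1-\kappa/4}$.
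\end{proof}

\begin{Le}\label{le:mean}
One has $d_{TV}(\xi,\Pi_\rho)\prec m|J|$. For any local statistic $F$, one has $\E F(\xi)=\E F(\Pi_\rho)+O_\prec(1)$.
\end{Le}

\begin{proof}
We use the Chen--Stein bound \cite[Theorem 2]{AGG}. Let $(X_\alpha)$ be indicators, each independent of the family of those outside its neighborhood. Then their total variation distance to independent Poisson variables with the same means is at most $C(\sum\E X_\alpha\E X_\beta+\sum_{\alpha\ne\beta}\E X_\alpha X_\beta)$, both sums running over neighbors.

Apply this to the events that $\xi_x$ meets a given interval of a partition, and let the mesh tend to $0$. On $[0,m]$, this gives $d_{TV}(\xi,\Pi_\rho)\prec\sum q_{ij}$, which is the first claim. On $\hat C_i$, it shows that the restrictions of $\xi^x:=\sum_{|y-x|>2\ell}\xi_y$ and $\Pi_\rho$ are at distance $O_\prec(q_{ii})$. The missing intensity is $O_\prec(1/n)$ and is absorbed in this bound.

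In $\E F(\xi)=\sum_x\E\sum_{u\in\xi_x}f(u,\xi)$, replace $\xi$ by $\delta_u+\xi^x$. A term changes only if another point, attached within $2\ell$ of $x$, lies within $T$ of $u$. So the error is $O_\prec(\sum q_{ii})$. As $\xi^x$ is independent of $\xi_x$, we are left with
\[
\sum_x\frac1n\int_0^m\E f(u,\delta_u+\xi^x)\,du=\rho\int_0^m\E f(u,\delta_u+\Pi_\rho)\,du+O_\prec\Big(\sum_iq_{ii}\Big).
\]
By the Mecke formula \cite{LP}, the main term is $\E F(\Pi_\rho)$.
\end{proof}

\begin{Le}\label{le:conc}
Let $F$ be a local statistic, where $f$ may also depend on the sites to which the points in $[u-T,u+T]$ are attached. Let $\cN=\#\{u\in\xi;\ f(u,\xi)\ne0\}$. Then
\[
\overline{F(\xi)}\prec(\E\cN)^{1/2}+m^{1/4},
\]
both in $L^2$ and with overwhelming probability.
\end{Le}

\begin{proof}
Let $Z$ be a function of independent variables, and let $\Delta_xZ$ be its change when the $x$-th variable is resampled. By \cite[Theorem 2]{BBLM}, for $q\ge2$,
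\begin{equation}\label{eq:BBLM}
\|\overline Z\|_q\le C\sqrt q\ \Big\|\sum_x(\Delta_xZ)^2\Big\|_{q/2}^{1/2}.
\end{equation}
Take $q=\log^{3/2}n$. By Markov's inequality, it suffices to prove the claim in $L^q$.

Let $v',v'',v'''$ be independent copies of $v=(v_x)$. Let $P_y$ be the set of all the points of $\xi_z(\tilde v)$, where $|z-y|\le3\ell$ and $\tilde v$ is obtained from $v$ by taking at most two coordinates from these copies. The set $P_y$ has $O_\prec(1)$ points, meets a given unit interval with probability $O_\prec(1/n)$, and depends only on sites within $4\ell$ of $y$. Split the sites into $O_\prec(1)$ classes in which the $P_y$ are independent, and apply Chernoff's bound. Outside an event of probability $e^{-\log^3n}$,
\begin{equation}\label{eq:occ}
\text{every unit interval meets only $O_\prec(1)$ of the sets $P_y$.}
\end{equation}
All the quantities below are bounded by $n^C$, so the exceptional event contributes $o(1)$ to their $L^q$ norms.

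Let $\Delta_xF$ be the change of $F(\xi)$ when $v_x$ is replaced by $v_x'$, and let $Y=\sum_x(\Delta_xF)^2$. The replacement affects only the points attached within $\ell$ of $x$, and these lie in $P_x$. So $\Delta_xF$ is determined by these points and by the points of $\xi$ within $2T$ of $P_x$. Under \eqref{eq:occ}, $\Delta_xF\prec1$.

If $\Delta_xF\ne0$, one of the two configurations has a point with $f\ne0$ within $T$ of $P_x$. Exchanging $v_x$ and $v'_x$ swaps the configurations and keeps the set of affected points. Under \eqref{eq:occ}, a given point of $\xi$ is within $T$ of only $O_\prec(1)$ sets $P_x$. Summing over $x$ gives $\E Y\prec\E\cN+1$.

Now regard $Y$ as a function of the pairs $(v_x,v'_x)$, and replace $(v_y,v'_y)$ by $(v''_y,v'''_y)$. If $P_y$ is empty, nothing changes. Otherwise, $\Delta_xF$ changes only if $|x-y|\le2\ell$ or $\dist(P_x,P_y)\le2T$. Under \eqref{eq:occ}, $Y$ thus changes by $O_\prec(1)$, and only $O_\prec(m)$ of the $P_y$ are non-empty. So \eqref{eq:BBLM} gives $\|\overline Y\|_q\prec\sqrt m$. A second application of \eqref{eq:BBLM}, to $F(\xi)$, completes the proof.
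\end{proof}

In particular, let $F$ be a local statistic and $|\Lambda'\setminus\Lambda''|\le\eps n$. The summands of $F(\xi)-F(\xi_{\Lambda''})$ vanish except within $T$ of a deleted point. By \eqref{eq:occ}, $\E\cN\prec\eps m+1$ for this difference. Hence
\begin{equation}\label{eq:delete}
\overline{F(\xi)}-\overline{F(\xi_{\Lambda''})}\prec\sqrt{\eps m}+m^{1/4},
\end{equation}
both in $L^2$ and with overwhelming probability.

\subsection{Independent blocks}
Tile $\Z^d$ by cubes of side $R=4\ell\lceil\delta^{-1/(20d)}\rceil$. Number the tiles so that, for every $L'$, those contained in $\Lambda_{L'}$ are the first $K(L')$. Let $\eta_k$ be the sum of the $\xi_x$ for which $x+\Lambda_\ell$ lies in the $k$-th tile. There are $b=(R-2\ell)^d\prec\delta^{-1/20}$ such sites.

The \emph{blocks} $\eta_k$ are independent and identically distributed. Each has intensity $\beta=b/n$ and $O_\prec(b)$ points. Write $\eta^K=\eta_1+\dots+\eta_K$. Since $\delta\ge1/n$, the sites of $\Lambda'$ that do not contribute to $\eta^{K(L')}$ make up a proportion
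\begin{equation}\label{eq:corr}
O(\ell/R+R/L)\prec\delta^c .
\end{equation}

Write $F=\sum_iF_i$, where $F_i$ collects the summands with $u\in C_i$. Then $F_i$ depends only on the restriction of $\mu$ to $C_i^+$. In the next two proofs, we set $F_i(\mu)=0$ when $\mu(C_i^+)$ exceeds a large fixed power of $\log n$. By \eqref{eq:occ} and Poisson tail bounds, this has a negligible effect on the statements. It ensures that $F_i\prec1$ everywhere.

\begin{Le}\label{le:cov}
Let $F,F'$ be local statistics and $2\le K\le K'\le K(L)$. Put $r=K\beta$, $r'=K'\beta$, $h=h_{F,r}$ and $h'=h_{F',r'}$. Then
\begin{multline*}
\Cov\big(F(\eta^K),F'(\eta^{K'})\big)=\Cov\big(F(\Pi_r),F'(\Pi_{r'})\big)-r\int_0^mhh'\\+\Cov\big(\eta^K(h),\eta^K(h')\big)+O_\prec(m\delta^c),
\end{multline*}
where $\Pi_{r'}$ is the sum of $\Pi_r$ and an independent Poisson process.
\end{Le}

\begin{proof}
We subtract the H\'ajek projections. Let $\phi(\mu)=\E[F(\mu+\eta^{K-1})-F(\eta^{K-1})]$, and define $\phi'$ from $F'$ and $K'$ in the same way. Let $\phi_i$ and $\phi'_j$ correspond to $F_i$ and $F'_j$. Consider the bilinear form
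\[
\cR(F,F')=\Cov\big(F(\eta^K),F'(\eta^{K'})\big)-K\Cov\big(\phi(\eta_1),\phi'(\eta_1)\big).
\]
Let $\cR^\circ$ be the same form when the blocks are Poisson processes of intensity $\beta$. We first show that $\cR$ and $\cR^\circ$ are close.

\emph{Distant cells.} Let $|i-j|\ge3$. Then $C_i^+\cap C_j^+=\emptyset$, so $\cR^\circ(F_i,F'_j)=0$. Let $\pi_1$ be the law of $(\eta_1,\eta_1)$, let $\pi_0$ be that of $(\eta_1,\eta_2)$, and put $\pi_t=\pi_0+t(\pi_1-\pi_0)$. Draw $K$ independent pairs $(\mu_k,\mu_k')$ of law $\pi_t$, and $K'-K$ further independent blocks $\mu_k'$. Set
\[
\Phi(t)=\E\Big[F_i\Big(\sum_{k\le K}\mu_k\Big)F_j'\Big(\sum_{k\le K'}\mu'_k\Big)\Big].
\]
Then $\cR(F_i,F'_j)=\Phi(1)-\Phi(0)-\Phi'(0)$. Moreover, $\Phi''(t)$ is $K(K-1)$ times the same integral, with the first two pairs integrated against $\pi_1-\pi_0$.

Both marginals of $\pi_1-\pi_0$ vanish. So, in $\Phi''$, we may replace $F_i(\mu_1+\mu_2+\mu)$ by
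\[
F_i(\mu_1+\mu_2+\mu)-F_i(\mu_1+\mu)-F_i(\mu_2+\mu)+F_i(\mu),
\]
where $\mu=\sum_{3\le k\le K}\mu_k$, and likewise for $F'_j$. The integrand then vanishes unless $\mu_1,\mu_2$ both meet $C_i^+$ and $\mu'_1,\mu'_2$ both meet $C_j^+$. For one pair, this condition has $(\pi_1+\pi_0)$-measure at most $b^2q_{ij}/n+(3\beta T)^2\prec b^2q_{ij}/n$. As $K\le n/b$, we get
\[
\cR(F_i,F'_j)\prec b^2q_{ij}^2 .
\]

\emph{Neighboring cells.} Let $|i-j|\le2$. Only the restrictions of the blocks to $\hat C_i$ matter. If a point process has $X$ points, its law on one-point configurations differs from its intensity by a measure of mass $\E(X\car_{X\ge2})\le\E X(X-1)$. So, on $\hat C_i$, a block and a Poisson block are at total variation distance $\eps_i\prec b^2q_{ii}/n$.

Passing to Poisson blocks thus changes the first covariance in $\cR(F_i,F'_j)$ by $O_\prec(K'\eps_i)$. It changes $\phi_i$ and $\phi'_j$ by $O_\prec(K'\eps_i)$ uniformly. These functions vanish unless the block meets $\hat C_i$, which has probability $O_\prec(\beta)$, and $K\beta\le1$. Finally, changing the law of $\eta_1$ in the second term costs $O_\prec(K\eps_i)$. Hence $(\cR-\cR^\circ)(F_i,F'_j)\prec bq_{ii}$.

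By Lemma~\ref{le:q}, and since $m\delta\ge1$, the two cases give $(\cR-\cR^\circ)(F,F')\prec b^2m\delta$.

\emph{Linearization.} Let $h_i=h_{F_i,r}$. The difference $\phi_i(\eta_1)-\eta_1(h_i)$ vanishes if $\eta_1(C_i^+)=0$. It is $O_\prec(K\eps_i+\beta)=O_\prec(bq_{ii})$ if $\eta_1(C_i^+)=1$, and it is always $O_\prec(\eta_1(C_i^+))$. Summing over $i$ gives
\[
\E|\phi(\eta_1)-\eta_1(h)|\prec\sum_ib^2q_{ii}/n\prec b^2/n .
\]
Both $\phi(\eta_1)$ and $\eta_1(h)$ are $O_\prec(b)$, and the same bounds hold for $\phi'$ and $h'$. Therefore
\[
K\Cov(\phi(\eta_1),\phi'(\eta_1))=\Cov(\eta^K(h),\eta^K(h'))+O_\prec(b^2).
\]
This also applies to Poisson blocks, which have $O_\prec(b)$ points up to negligible tails. For them, the covariance on the right is $r\int hh'$. As $b^2m\delta\prec m\delta^{9/10}$, the lemma follows.
\end{proof}

The use of second differences to prove normality follows Chatterjee \cite{Ch}.

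\begin{Le}\label{le:clt}
Let $X$ be a linear combination, with a bounded number of terms and bounded coefficients, of variables $F(\eta^K)$ with $F$ a local statistic and $K\le K(L)$. The L\'evy distance between the law of $m^{-1/2}\overline X$ and the centered Gaussian law of the same variance is $O_\prec(\delta^c)$.
\end{Le}

\begin{proof}
Let $d_k$ be the martingale differences of $X$ with respect to $\eta_1,\eta_2,\dots$. Put $V_k=\E(d_k^2\,|\,\eta_1,\dots,\eta_{k-1})$ and $V=\sum V_k$. By the Heyde--Brown inequality \cite[Theorem 1]{Ha}, the Kolmogorov distance to the Gaussian law is at most
\[
C\Big(\frac{\sum_k\E d_k^4+\Var V}{(\Var X)^2}\Big)^{1/5}.
\]
Write $|\eta_k|$ for the number of points of $\eta_k$. Then $d_k\prec|\eta_k|+\E|\eta_k|\prec b$ and $\sum\E|\eta_k|\le m$. So $\sum\E d_k^4\prec b^3m$.

Replace $\eta_j$ by an independent copy $\eta'_j$, and let $k>j$. The change of $d_k$ is a conditional expectation of the second difference of $X$ under the resampling of $\eta_j$ and $\eta_k$. This second difference is $O_\prec(b)$. It vanishes unless $\eta_k$ or its copy comes within $3T$ of $\eta_j\cup\eta_j'$, which has conditional probability $O_\prec(\beta(|\eta_j|+|\eta'_j|))$.

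So $V_k$ changes by $O_\prec(b^2\beta(|\eta_j|+|\eta_j'|))$, and $V$ changes by $O_\prec(b^2(|\eta_j|+|\eta'_j|))$. The Efron--Stein inequality gives $\Var V\prec b^5m$. If $\Var X\ge m\delta^{1/4}$, the Kolmogorov distance is thus $O_\prec(\delta^{1/20})$. Otherwise, the claim follows from Chebyshev's inequality.
\end{proof}

\subsection{The end of the proof}
Take $\Lambda'=\Lambda$. Since $\xi$ has intensity $1$, with overwhelming probability none of its points lies within $\tau_\ell$ of $n^{-p}\Z$. By Lemma~\ref{le:match} and \eqref{eq:Nl}, we then have $F(\Xi)=F(\xi)$ and $\Xi(h_F)=\xi(h_F)$ with overwhelming probability. So we may replace $\Xi$ by $\xi$.

Point (1) follows from Lemmas~\ref{le:mean} and~\ref{le:conc}. Let $K=K(L)$. By \eqref{eq:delete} and \eqref{eq:corr}, $\overline{F(\xi)}$ and $\overline{F(\eta^K)}$ differ by $O_\prec(\sqrt m\,\delta^c)$ in $L^2$. So point (3) follows from Lemma~\ref{le:clt}.

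For point (2), apply Lemma~\ref{le:cov} with $F'=F$ and $K'=K$. Here $1-r\prec\delta^c$. On an interval of length $7T$, the processes $\Pi_r$ and $\Pi$ are at distance $O_\prec(1-r)$. Hence $\|h_{F,r}-h_F\|_\infty\prec\delta^c$. Also, $\Var F(\Pi_r)$ is a sum of $O(m)$ covariances between neighboring cells, so it equals $\Var F(\Pi)+O_\prec(m\delta^c)$. Since $h_F\prec1$, \eqref{eq:linvar} gives $\Var\eta^K(h_{F,r})=\Var\xi(h_F)+O_\prec(m\delta^c)$. Finally, $\int h_F^2=\Var\Pi(h_F)$. This proves Theorem~\ref{th:main}.\qed

\section{The level spacings statistics}\label{sec:spacings}
We keep the notation of section~\ref{sec:main}. In case (R), the interval $J$ is fixed and constants may depend on it.

We compactify the half-line by $y(s)=1/(1+s)$. At $s=\infty$, we set $S_L$, $G$ and $h_s$ equal to $0$. In both cases, $\int_Jwe^{-sw/2}\nu\le CN(J)(1+s)^{-2}$. Hence
\begin{equation}\label{eq:lip}
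\int_J|e^{-sw/2}-e^{-s'w/2}|\,\nu\,dE\le CN(J)\,|y(s)-y(s')| .
\end{equation}
The same holds with $\nu_\ell$ in place of $\nu$. In particular, $G$ is a Lipschitz function of $y$.

\subsection{Reduction to a local statistic}
For a measurable function $t:[0,m]\to[0,+\infty]$, let
\[
S(\mu;t)=\#\{u\in\mu;\ \mu\text{ has no point in }(u,u+t(u))\}.
\]
If $t\le T$, this is a local statistic, and Lemma~\ref{le:mean} gives
\begin{equation}\label{eq:meanS}
\E S(\xi;t)=\rho\int_0^me^{-\rho t(u)}du+O_\prec(1).
\end{equation}
Put $D(t,t')=\int_0^m|e^{-\rho t}-e^{-\rho t'}|$. Let $t,t'\le T$. The number of non-zero summands of $S(\xi;t)-S(\xi;t')$ is $S(\xi;t\wedge t')-S(\xi;t\vee t')$. So \eqref{eq:meanS} and Lemma~\ref{le:conc} give, with overwhelming probability,
\begin{align}
\overline{S(\xi;t)}-\overline{S(\xi;t')}&\prec D(t,t')^{1/2}+m^{1/4},\label{eq:comp1}\\
S(\xi;t)-S(\xi;t')&\prec D(t,t')+m^{1/4}.\label{eq:comp2}
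\end{align}
In the same way, $S(\xi;T)\prec m^{1/4}$. As $0\le S(\xi;t\wedge T)-S(\xi;t)\le S(\xi;T)$, the bound \eqref{eq:comp2} holds for all $t,t'$.

The map $U$ is injective outside an $N_\ell$-null set, so functions of $E$ can be viewed as functions of $u=U(E)$. Let $w_\ell=1$ in case (U) and $w_\ell=\nu_\ell$ in case (R). Set
\[
t_{\rho,s}=\min(sw_\ell/\rho,\,T),\qquad t_{\rho,\infty}=T,\qquad Z_{L'}(s)=\frac{S_{L'}(s)-\rho\,mG(s)}{\sqrt m}.
\]

\begin{Le}\label{le:red}
Uniformly in $L'$ and $s$, with overwhelming probability,
\[
Z_{L'}(s)=m^{-1/2}\,\overline{S(\xi;t_{\rho,s})}+O_\prec(m^{-1/10}).
\]
\end{Le}

\begin{proof}
The function $x\mapsto xe^{-sx}$ is $1$-Lipschitz on $[0,+\infty)$. So \eqref{eq:meanS}, together with Lemma~\ref{le:reg} in case (R), gives $\E S(\xi;t_{\rho,s})=\rho mG(s)+O_\prec(1)$. It remains to show that $S_{L'}(s)-S(\xi;t_{\rho,s})\prec m^{2/5}$.

Let $t^*_s=s/\rho$ in case (U). In case (R), let $t_s^*=nN_\ell([E,E+\eps])$ with $\eps=s/(\rho n)$. By Lemma~\ref{le:match} and \eqref{eq:Nl}, with overwhelming probability, for all $s$,
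\begin{equation}\label{eq:sand}
S(\xi;t^*_{s+1/n})-1\le S_{L'}(s)\le S(\xi;t^*_{(s-1/n)_+})+1 .
\end{equation}
Changing $s$ by $1/n$ changes $t^*_s$ by $O(1/n)$. By \eqref{eq:comp2}, it thus suffices to show that $D(t^*_s,t_{\rho,s})\prec m^{2/5}$. In case (U), this quantity is negligible.

Consider case (R), where $m\asymp n$. If $s\ge n^{3/5}$, we argue directly. We have $S_{L'}(s)\le1+n|J|/s$ and $mG(s)\le Cn/s$. By Lemma~\ref{le:conc}, both counts are then $O_\prec(n^{2/5})$.

Let $0<s\le n^{3/5}$, and let $\tilde\nu(E)$ be the mean of $\nu_\ell$ over $[E,E+\eps]$. Up to a negligible term,
\[
D(t^*_s,t_{\rho,s})=n\int_J\nu_\ell\,|e^{-s\tilde\nu}-e^{-s\nu_\ell}|\,dE .
\]
The integrand is at most $2|\tilde\nu-\nu_\ell|\le2\int_E^{E+\eps}|\nu_\ell'|$. It is negligible unless $\min(\tilde\nu,\nu_\ell)\le T/s$. In that case, $\nu_\ell\le\lambda:=T/s+\eps\|\nu_\ell'\|_\infty$ on $[E,E+\eps]$. An integration by parts gives
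\[
\int_{\{\nu_\ell\le\lambda\}}(\nu_\ell')^2\,dE=-\int\min(\nu_\ell,\lambda)\,d\nu'_\ell\le\lambda\TV(\nu'_\ell)\prec\lambda .
\]
By Cauchy--Schwarz, $D(t^*_s,t_{\rho,s})\prec1+n\eps\sqrt\lambda\prec1+s^{1/2}+s^{3/2}n^{-1/2}\prec n^{2/5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small} (1)]
Fix $s$, and $J$ with $m\ge1$. Lemmas~\ref{le:red} and~\ref{le:conc} give $S_L(s)-me^{-s}\prec\sqrt m$ with overwhelming probability. Take a union bound over the $s$ with $y(s)\in n^{-1}\Z$, and over the $J$ whose endpoints lie on a grid of $I$ with $N$-increments between $1/n$ and $2/n$. Since $S_L(s)$ is monotone in $s$ and in $J$, the bound extends to all $s$ and all $J$ with $m\ge1$. It remains to divide by $S_L(0)$.
\end{proof}

\subsection{The covariance and the oscillation}\label{sec:chain}
In this subsection, we assume that
\begin{equation}\label{eq:hyp}
\delta\le\log^{-A_1}n\qquad\text{and}\qquad\chi_J\le C,
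\end{equation}
where $A_1$ is a sufficiently large constant. This holds for large $L$ when $J$ is fixed.

For $r\in[\frac12,1]$, let $L_r$ be the largest integer with $|\Lambda_{L_r}|\le rn$. Define
\begin{gather*}
Y(r,s)=m^{-1/2}\,\overline{S(\eta^{K(L_r)};t_{r,s})},\\
\cC_0(s,s')=\frac1{N(J)}\Big[\int_J\Gamma(sw,s'w)\,\nu\,dE+\sigma(h_s,h_{s'})\Big],
\end{gather*}
and let both vanish when $s$ or $s'$ is infinite.

\begin{Le}\label{le:covY}
Let $r\le r'$, and let each of $s,s'$ be infinite or bounded by a fixed power of $\log n$. Then
\begin{equation}\label{eq:covY}
\Cov(Y(r,s),Y(r',s'))=r\,\cC_0(s,s')+O(r'-r)+O_\prec(\delta^c),
\end{equation}
where the term $O(r'-r)$ carries no logarithm. Moreover, for all $s,s'$,
\begin{equation}\label{eq:mod}
\cC_0(s,s)+\cC_0(s',s')-2\cC_0(s,s')\le C|y(s)-y(s')|^{1/2}.
\end{equation}
\end{Le}

\begin{proof}
For \eqref{eq:covY}, we may take $s,s'$ finite. We apply Lemma~\ref{le:cov}. The two intensities, which we call $\rho\le\rho'$ in this proof, are within $O_\prec(\delta^c)$ of $r$ and $r'$. Write $t=t_{r,s}$, $t'=t_{r',s'}$, $B_u=(u,u+t(u))$ and $B'_v=(v,v+t'(v))$.

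We ignore the points within $2T$ of the ends of $[0,m]$, which costs $O_\prec(1)$. By the Mecke formula, the linear part of $S(\cdot\,;t)$ is
\[
h(u)=e^{-\rho t(u)}-\rho\int\car_{u\in B_v}e^{-\rho t(v)}dv .
\]
If $u\ne v$, $u\notin B'_v$ and $v\notin B_u$, then $B_u$ and $B'_v$ are disjoint. So the same formula gives
\begin{multline*}
\Cov\big(S(\Pi_\rho;t),S(\Pi_{\rho'};t')\big)=\rho\int e^{-\rho t-\rho't'+\rho\min(t,t')}du\\
+\iint e^{-\rho t(u)-\rho't'(v)}\Big[\rho(\rho'-\rho)e^{\rho|B_u\cap B'_v|}\car_{v\in B_u}-\rho\rho'\big(\car_{v\in B_u}+\car_{u\in B'_v}\big)\Big]du\,dv .
\end{multline*}
By Lemma~\ref{le:reg}, $t$ and $t'$ have total variation $O_\prec(1)$. As $|u-v|\le T$, replacing $t(v),t'(v)$ by $t(u),t'(u)$ costs $O_\prec(1)$, both in this covariance and in the $L^1$ norm of $h$.

Put $x=\rho t(u)$ and $x'=\rho't'(u)$. After this replacement, $h=(1-x)e^{-x}$, and the covariance equals
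\[
\rho\int\big[e^{-\max(x,x')}-(x+x')e^{-x-x'}\big]du+O(m(\rho'-\rho)).
\]
Indeed, the integrands differ by at most $C(\rho'-\rho)(x+x')e^{-\max(x,x')}$. Subtracting $\rho\int hh'$ turns the main term into $\rho\int\Gamma(x,x')du$. This equals $rn\int_J\Gamma(sw,s'w)\nu+O_\prec(m\delta^c)$.

It remains to treat the linear term of Lemma~\ref{le:cov}. We have $\int|h-h_s|^2du\prec m\delta^c$, and similarly for $h'$. By \eqref{eq:linvar} and \eqref{eq:corr}, that term is $|\Lambda_{L_r}|\,\sigma_\ell(h_s,h_{s'})+O_\prec(m\delta^c)$. Lemma~\ref{le:lin} now gives \eqref{eq:covY}.

We turn to \eqref{eq:mod}. Let $\eps=|y(s)-y(s')|$. One has $\Gamma(x,x)+\Gamma(x',x')-2\Gamma(x,x')\le|e^{-x}-e^{-x'}|$. So the $\Gamma$ term contributes $O(\eps)$, by \eqref{eq:lip}. Next, let $h=h_s-h_{s'}$. Then $|h|\le C|e^{-sw/2}-e^{-s'w/2}|$, so $\int h^2\nu\le CN(J)\eps$. In case (U), $h$ is constant on $J$, and $\sigma(h,h)=\chi_J\int h^2\nu$.

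In case (R), assume first that $y(s),y(s')\in\{0\}\cup[\eps,1]$. Then $\|h\|\le C/\eps$. Lemmas~\ref{le:reg} and~\ref{le:lin} at a scale $k$ give $\sigma(h,h)\le Ck^{2d}\eps+\tau_k\eps^{-2}$. For $k=\lceil\log^{2/\zeta}(3/\eps)\rceil$, this is at most $C\sqrt\eps$. In the remaining case, $y(s)$ and $y(s')$ are at most $2\eps$, and we compare each of $s,s'$ with $\infty$.
\end{proof}

Let $\rho\in[\frac12,1]$, $s\ge0$ and $k\ge1$. Define $(r_k,s_k)$ by rounding $\rho$ and $y(s)$ down to multiples of $2^{-k}$.

\begin{Le}\label{le:chain}
There is $C>0$ such that the following holds for any fixed $k\ge1$, for $L$ large and for all $\lambda\ge1$. Outside an event of probability $Ce^{-\lambda^2}+O_\prec(\delta^c)$, one has
\[
|Z_{L'}(s)-Y(r_k,s_k)|\le C2^{-k/5}\lambda
\]
for all $s\ge0$ and all $L'$ with $\rho=|\Lambda_{L'}|/n\in[\frac12,1]$.
\end{Le}

\begin{proof}
Suppose that $0\le\rho-r\le\eps$ and $|y(s)-y(s')|\le\eps$. By \eqref{eq:lip}, $D(t_{\rho,s},t_{r,s'})\le Cm\eps+1$. Apply Lemma~\ref{le:red}, then \eqref{eq:comp1}, then \eqref{eq:delete}; if $s'=\infty$, use $\overline{S(\xi;T)}\prec m^{1/4}$ in the last step. With overwhelming probability,
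\begin{equation}\label{eq:fine}
Z_{L'}(s)-Y(r,s')\prec\sqrt\eps+\delta^c .
\end{equation}
The power of the logarithm here does not depend on $\eps$. Choose $k_0$ with $2^{k_0}$ comparable to a large fixed power of $\log n$. Take a union bound over $L'$, over the dyadic points of level $k_0$, and over the $s$ with $y(s)\in n^{-1}\Z$. By monotonicity in $s$, we obtain $Z_{L'}(s)-Y(r_{k_0},s_{k_0})=o(1)$ uniformly in $L'$ and $s$, with overwhelming probability.

For $k\le j<k_0$, there are at most $C4^j$ increments $Y(r_{j+1},s_{j+1})-Y(r_j,s_j)$. If $A_1$ is large enough, each has variance at most $C2^{-j/2}$, by Lemma~\ref{le:covY}. By Lemma~\ref{le:clt}, each exceeds $C'2^{-j/4}(\lambda+j)$ in absolute value with probability at most $2e^{-(\lambda+j)^2}+O_\prec(\delta^c)$. Since $4^{k_0}\prec1$, summing over the increments and over $j$ proves the lemma.
\end{proof}

\subsection{The central limit theorems}
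\begin{proof}[Proof of Theorem~\ref{th:macro} (1)]
By Lemmas~\ref{le:clt} and~\ref{le:covY}, the finite dimensional laws of $Y(1,\cdot)$ converge to those of a centered Gaussian process $W_0$ with covariance $\cC_0$. By \eqref{eq:mod}, $W_0$ has a version that is continuous on $[0,\infty]$.

Apply Lemma~\ref{le:chain} with $L'=L$ and $\lambda=k$. Let $L$, and then $k$, tend to infinity. This shows that $Z_L$ converges in law to $W_0$ for the uniform norm. Now
\begin{equation}\label{eq:ratio}
\sqrt{\rho m}\,\big(DLS(s;J,\omega,\Lambda')-G(s)\big)=\frac{\rho m}{S_{L'}(0)}\cdot\frac{Z_{L'}(s)-G(s)Z_{L'}(0)}{\sqrt\rho},
\end{equation}
and the first factor on the right tends to $1$. The limit is thus $W_0-G\,W_0(0)$. Since $\Gamma(0,\cdot)=0$ and $h_0=\car_J$, its covariance is $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small} (2)]
Take $\gamma<\zeta/(4d)$. Lemma~\ref{le:lin} at the scale $\lceil|J|^{-1/(4d)}\rceil$ gives $\chi_J\to1$. So \eqref{eq:covU} tends to the covariance of $B(e^{-s})$.

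If $N(J)\le n^{-\kappa/8}$, the assumption gives $|J|\le C\log^{-1/\gamma}n$. Hence the minimum in \eqref{eq:delta} is always $O(\log^{-1/\gamma}n)$. Let $\gamma<1/A_1$. Along the values of $L$ for which $m\ge2\log^{A_1}n$, \eqref{eq:hyp} holds, and the previous proof applies.

Along the other values of $L$, one has $m|J|\le C\log^{A_1-1/\gamma}n$. For $\gamma$ small enough, Lemma~\ref{le:mean} then gives $d_{TV}(\xi,\Pi)\to0$. The spacings of $\Pi$ are the first $m(1+o(1))$ terms, in probability, of a sequence of independent exponential variables. The claim follows from \eqref{eq:sand} and Donsker's theorem with a random sample size \cite{Py2}.
\end{proof}

\subsection{The law of the iterated logarithm}
We prove Theorem~\ref{th:macro} (2). Let $\sigma_*=\sup_s\sqrt{\cC(s,s)}$. It is finite by \eqref{eq:mod}, and positive because $\Gamma(x,x)>0$ for $x>0$. The first factor on the right of \eqref{eq:ratio} tends to $1$ almost surely, by the definition of $N$.

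Put $\tilde Y(r,s)=Y(r,s)-G(s)Y(r,0)$. For fixed $r$ and $s$, its variance is $r\,\cC(s,s)+o(1)$. Its law is within $n^{-c}$ of a centered Gaussian law in L\'evy distance. Let $\lambda_j=\sqrt{2\log j}$ and $\eps\in(0,1)$.

\emph{The upper bound.} Take $L=L^{(j)}=\lfloor2^{j/(2d)}\rfloor$. For large $j$ and $L^{(j-1)}<L'\le L^{(j)}$, we have $\rho\ge\frac12$ and $\sqrt{2\log\log|\Lambda_{L'}|}\sim\lambda_j$. Fix $k$. For each of the finitely many dyadic points $(r,s)$ of level $k$, the probabilities
\[
\P\big(|\tilde Y(r,s)|>\sqrt r(\sigma_*+\eps)\lambda_j\big)\qquad\text{and}\qquad\P\big(|Y(r,0)|>C\lambda_j\big)
\]
are summable in $j$. So is the exceptional probability in Lemma~\ref{le:chain} with $\lambda=\lambda_j$. Also, $|G(s)-G(s_k)|\le C2^{-k}$. By \eqref{eq:ratio} and the Borel--Cantelli lemma, the upper limit is almost surely at most $\sigma_*+\eps+C2^{-k/5}$. Let $k\to+\infty$ and $\eps\to0$.

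\emph{The lower bound.} Now take $L=L^{(j)}=\lfloor\exp(j\log^2j)\rfloor$. We still have $\sqrt{2\log\log n}\sim\lambda_j$, and $L^{(j-1)}/L^{(j)}$ is smaller than any negative power of $\log n$. Fix $s$ with $\cC(s,s)>0$.

Let $\xi^*$ be the sum of the $\xi_x$ over the sites $x$ for which the cube $x+\Lambda_\ell$ of $\Z^d$ lies in $\Lambda_{L^{(j)}}\setminus\Lambda_{L^{(j-1)}}$. The variables
\[
X_j=m^{-1/2}\big(\overline{S(\xi^*;t_{1,s})}-G(s)\,\overline{S(\xi^*;0)}\big)
\]
are independent. By Lemma~\ref{le:red} and \eqref{eq:delete}, with overwhelming probability, $X_j$ differs by $o(1)$ from both $Z_L(s)-G(s)Z_L(0)$ and $\tilde Y(1,s)$. Hence, for large $j$,
\[
\P\big(X_j>(1-\eps)\sqrt{\cC(s,s)}\,\lambda_j\big)\ge1/j .
\]
By the second Borel--Cantelli lemma and \eqref{eq:ratio}, the upper limit is almost surely at least $(1-\eps)\sqrt{\cC(s,s)}$. Let $\eps\to0$ and take the supremum over rational $s$.

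The conclusion does not involve the auxiliary variables $\theta_x$, so it holds for almost every $\omega$. This proves Theorem~\ref{th:macro}.\qed

\section{Appendix}
\subsection{The proof of Lemma~\ref{le:reg}}
Passing from finite volume derivatives to the regularity of $\nu$ through localization is in the spirit of \cite{DKM}. Write $H=H_\omega(\Lambda_\ell)$, and let $\phi$ be a test function with $|\phi|\le1$. We first show that, for any site $x$ and any value of $\omega_x$ in the support of $g$,
\begin{equation}\label{eq:cond}
\big|\E\big(\tr\phi'(H)\,\big|\,\omega_x\big)\big|\le C|\Lambda_\ell|^2 .
\end{equation}
We integrate along the lines $t\mapsto(\omega_y+t)_{y\ne x}$. On such a line, the density is $w(t)=\prod_{y\ne x}g(\omega_y+t)$. The integral of $\TV(w)$ over all the lines is at most $|\Lambda_\ell|\TV(g)$.

Along a line, $H-t$ is a rank one perturbation, at the site $x$, of a fixed matrix. So the eigenvalues of $H$ can be written $E(t)=t+e(t)$. By \eqref{eq:schur}, either $e$ is constant, or it is a monotone solution of $e+\psi(e)=\omega_x-t$ in an interval free of poles of
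\[
\psi(e)=\sum_k\frac{c_k}{a_k-e},\qquad c_k>0,\qquad\sum_kc_k=2d .
\]
In the first case, $E'=1$. In the second, $1/E'(t)=1+1/\psi'(e(t))$.

On the convex hull of the support of $w$, the potential is bounded. There, $|a_k-e(t)|\le C$, and so $\psi'(e(t))\ge c$. Moreover, $\psi'$ is convex between its poles. So $1/E'$ is bounded and has at most two intervals of monotonicity. Therefore
\[
\Big|\int\phi'(E(t))w(t)\,dt\Big|=\Big|\int\frac{d}{dt}\big[\phi(E(t))\big]\,\frac{w(t)}{E'(t)}\,dt\Big|\le\TV(w/E')\le C\TV(w).
\]
Summing over the eigenvalues and integrating over the lines gives \eqref{eq:cond}.

Next, $\tr\phi''(H)=\sum_x\partial_{\omega_x}\tr\phi'(H)$. An integration by parts in each $\omega_x$ gives
\[
\Big|\int\phi''\nu_\ell\Big|=\frac1{|\Lambda_\ell|}\Big|\sum_x\int\E\big(\tr\phi'(H)\,\big|\,\omega_x\big)\,dg(\omega_x)\Big|\le C|\Lambda_\ell|^2 .
\]
So $\TV(\nu'_\ell)\le C\ell^{2d}$. As $\nu_\ell$ has compact support, this also bounds $\|\nu_\ell'\|_\infty$.

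By \eqref{eq:Nl}, the integral of $\nu_{\ell+1}-\nu_\ell$ over any subinterval of $I$ is at most $\tau_\ell$ in absolute value. Hence $\sup_I|\nu_{\ell+1}-\nu_\ell|\le C\ell^{2d}\eps+\tau_\ell/\eps$ for $0<\eps\le|I|$. Optimizing in $\eps$ and summing over the scales gives $\sup_I|\nu_\ell-\nu|\le\tau_\ell$. Finally, $|\nu(E)-\nu(E')|\le C\ell^{2d}|E-E'|+\tau_\ell$ on $I$ for every $\ell$, which implies the H\"older bound.\qed

\end{document}
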